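\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\up}[1]{\textup{#1}}

\begin{document}

\title{Independent quasi-equational bases for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 08C15, 20E10; Secondary 08B10, 16Y60}

\keywords{quasivariety, finite group, independent basis, cover, congruence modularity}

\begin{abstract}
Problem 9.6 of the Kourovka Notebook, posed by Gorbunov in 1984, asks whether an independent basis for the quasi-identities of a finite group must be finite. We show that it must. Consequently, a finite group has an independent basis of quasi-identities if and only if all of its Sylow subgroups are abelian. More generally, we prove that if a finite algebra generates a congruence modular variety, then its quasivariety has only finitely many covers within that variety. This answers the same question for finite associative rings, Lie rings and lattices, and yields finite additively idempotent semirings with no independent basis of identities.
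\end{abstract}

\maketitle

\section{Introduction}
All algebras in this article have finite signature, and the examples to keep in mind are finite groups. A \emph{quasi-identity} is a universally quantified implication whose premise is a finite conjunction of equations and whose conclusion is an equation. The classes defined by quasi-identities are the \emph{quasivarieties}. We write $\mathbb{Q}({\bf A})$ and $\mathbb{V}({\bf A})$ for the quasivariety and the variety generated by an algebra ${\bf A}$. When ${\bf A}$ is finite, $\mathbb{Q}({\bf A})$ consists of the algebras that embed in a power of ${\bf A}$. The books of Burris and Sankappanavar \cite{bursan} and Gorbunov \cite{gorbook} provide general background.

Let $\mathscr{K}$ be a variety containing ${\bf A}$, such as the class of all groups or the class of all algebras of the given signature. A set $\Sigma$ of quasi-identities is a \emph{basis} for ${\bf A}$ relative to $\mathscr{K}$ if its models in $\mathscr{K}$ are exactly the members of $\mathbb{Q}({\bf A})$. The basis is \emph{independent} if no proper subset of it is a basis. Every finite basis contains an independent one. An infinite basis need not, since each of its members may follow from the others.

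By the theorem of Oates and Powell \cite{oatpow}, the identities of a finite group have a finite basis. Quasi-identities behave differently: Ol'shanski\u{\i} \cite{ols} proved that a finite group has a finite basis of quasi-identities precisely when its Sylow subgroups are abelian. For the remaining groups, an infinite independent basis would be the next best thing. In the 1984 issue of the Kourovka Notebook, Gorbunov asked whether this can ever occur \cite[Problem~9.6]{kou}: \emph{is every independent basis of quasi-identities of a finite group finite?}

Earlier work on independent bases has two strands that concern us. The first is general. Gorbunov \cite{gorcov} showed that an infinite independent basis forces a quasivariety to have infinitely many covers in every finitely axiomatized quasivariety containing it. Finite algebras with no independent basis have been found among semigroups by Sapir \cite{sap}, among lattices by Tumanov \cite{tum}, and among Heyting and interior algebras by Tropin \cite{tro}. Schwidefsky \cite{sch} gives conditions under which a quasivariety has continuum many subquasivarieties with no independent basis.

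The second strand concerns groups; for early work on their quasi-identities see Rumyantsev \cite{rum} and Fedorov \cite{fed}. The results closest to ours are those of Budkin. In \cite{bud20} he found infinitely many quasivarieties that are generated by a finite group and have no independent basis, inside the variety of class two groups of exponent $p^k$ ($k\geq 2$) with derived subgroup of exponent $p$. In \cite{bud23} he constructed further examples, of odd prime exponent. We know of no previous result that covers all finite groups, or even all finite $p$-groups.

In the present article we answer Gorbunov's question in the affirmative, and so determine exactly which finite groups have an independent basis; see Theorem~\ref{thm:group}. The proof needs only the modular law for congruences. We show in Theorem~\ref{thm:covers} that whenever ${\bf A}$ is finite and $\mathbb{V}({\bf A})$ is congruence modular, the quasivariety $\mathbb{Q}({\bf A})$ has only finitely many covers in $\mathbb{V}({\bf A})$. It follows that an independent basis is also finite for every finite associative ring, Lie ring or lattice (Theorem~\ref{thm:basis}). Finally, Jackson's translation of quasi-identities into identities \cite{jacflat,jaclow} gives a corresponding classification for a family of finite semirings (Theorem~\ref{thm:flat}).

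We do not examine the covers one at a time. Instead we suppose that there are infinitely many and compare two of them. The generating algebras of the two covers are chosen to have the same small quotients over a common base, and are then combined in a pullback. Modularity ensures that a homomorphism from the pullback into ${\bf A}$ depends only on small quotients of its factors. In one case a single pullback gives a contradiction. In the other we use Ramsey's theorem to form a pullback indexed by the edges of a complete graph.

\section{Quasivarieties, covers and independent bases}
Throughout, ${\bf A}$ is a finite algebra, and we put
\[
m=|A|,\qquad \mathscr{Q}=\mathbb{Q}({\bf A}),\qquad \mathscr{V}=\mathbb{V}({\bf A}).
\]
The finitely generated free algebras of $\mathscr{V}$ are finite and lie in $\mathscr{Q}$. In particular, for each $n$ there are only finitely many $n$-generated algebras in $\mathscr{V}$ up to isomorphism. (By \emph{$n$-generated} we mean generated by at most $n$ elements.) The \emph{index} of a congruence is its number of classes, and $0$ denotes the equality relation. A \emph{cover} of $\mathscr{Q}$ is a quasivariety that is minimal among those properly containing $\mathscr{Q}$.

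The following is a version of Gorbunov's criterion \cite{gorcov}. We include the short proof.

\begin{lem}\label{lem:criterion}
Let $\mathscr{S}_i$ \up($i\in I$\up) be subquasivarieties of $\mathscr{V}$ with intersection $\mathscr{Q}$. Assume that for each $i\in I$\up:
\begin{enumerate}
\item there is a number $n_i$ such that a member of $\mathscr{V}$ lies in $\mathscr{S}_i$ whenever all of its $n_i$-generated subalgebras do\up;
\item some member of $\mathscr{V}$ lies in $\mathscr{S}_j$ for all $j\neq i$, but not in $\mathscr{S}_i$.
\end{enumerate}
Then $\mathscr{Q}$ has at least $|I|$ covers in $\mathscr{V}$.
\end{lem}
\begin{proof}
Let $\mathscr{T}_i$ be the class of members of $\mathscr{V}$ that lie in $\mathscr{S}_j$ for all $j\neq i$. By (2) we have $\mathscr{Q}\subsetneq\mathscr{T}_i$. A quasivariety $\mathscr{R}$ with $\mathscr{Q}\subsetneq\mathscr{R}\subseteq\mathscr{T}_i$ is not contained in $\mathscr{S}_i$, so by (1) it contains an $n_i$-generated algebra outside $\mathscr{Q}$. Only finitely many quasivarieties are generated by $\mathscr{Q}$ together with an $n_i$-generated member of $\mathscr{T}_i\setminus\mathscr{Q}$. A minimal one among them, say $\mathscr{R}_i$, is therefore a cover of $\mathscr{Q}$. These covers are distinct, because $\mathscr{R}_i\subseteq\mathscr{S}_j$ holds if and only if $j\neq i$.
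\end{proof}

For ${\bf X}\in\mathscr{V}$, let $\rho({\bf X})$ be the intersection of the kernels of all homomorphisms from ${\bf X}$ into ${\bf A}$. Then ${\bf X}/\rho({\bf X})\in\mathscr{Q}$, and ${\bf X}\in\mathscr{Q}$ if and only if $\rho({\bf X})=0$. We say that a homomorphism $f$ with domain ${\bf X}$ is \emph{collapsing} if $\rho({\bf X})\leq\ker f$. Every homomorphism into a member of $\mathscr{Q}$ is collapsing. Also, an automorphism $\varepsilon$ of ${\bf X}$ maps $\rho({\bf X})$ onto itself, so $f\circ\varepsilon$ is collapsing if and only if $f$ is.

\begin{defn}
For each cover $\mathscr{R}$ of $\mathscr{Q}$ in $\mathscr{V}$, fix an algebra of least size in $\mathscr{R}\setminus\mathscr{Q}$. We call it the \emph{covering algebra} of $\mathscr{R}$. It is finite because $\mathscr{V}$ is locally finite.
\end{defn}

\begin{lem}\label{lem:covering}
Let ${\bf H}$ be the covering algebra of $\mathscr{R}$.
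\begin{enumerate}
\item $\mathscr{R}$ is generated by ${\bf A}$ and ${\bf H}$. Hence distinct covers have nonisomorphic covering algebras.
\item Every noncollapsing homomorphism from ${\bf H}$ into a member of $\mathscr{R}$ is injective. In particular, every noncollapsing endomorphism of ${\bf H}$ is an automorphism.
\item ${\bf H}$ embeds in every finite member of $\mathscr{R}\setminus\mathscr{Q}$.
\item If ${\bf Y}\in\mathscr{Q}$ is finite and ${\bf L}\leq{\bf H}\times{\bf Y}$ is not in $\mathscr{Q}$, then $L$ contains the graph of a homomorphism ${\bf H}\to{\bf Y}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\mathscr{R}$ is a cover, it is generated by ${\bf A}$ together with any member of $\mathscr{R}\setminus\mathscr{Q}$. This gives (1). For (2), the image of such a homomorphism lies in $\mathscr{R}\setminus\mathscr{Q}$, so it has at least $|H|$ elements.

For (3), let ${\bf K}\in\mathscr{R}\setminus\mathscr{Q}$ be finite. As ${\bf A}$ and ${\bf K}$ generate $\mathscr{R}$, the algebra ${\bf H}$ embeds in a product of copies of ${\bf A}$ and ${\bf K}$. Since $\rho({\bf H})\neq0$, some coordinate map is noncollapsing. It must be a map into ${\bf K}$, and it is injective by (2).

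For (4), note that ${\bf L}\in\mathscr{R}$, so (3) gives an embedding $(\varepsilon,t)\colon{\bf H}\to{\bf L}$. The map $t$ is collapsing, so $\varepsilon$ is not. Thus $\varepsilon$ is an automorphism, and $L$ contains the graph of $t\circ\varepsilon^{-1}$.
\end{proof}

\section{Pullbacks in a congruence modular variety}
In this section and the next, $\mathscr{V}$ is assumed to be congruence modular. We begin with a case of Gumm's Shifting Lemma \cite{gum}.

\begin{lem}\label{lem:shift}
\up(The shifting lemma.\up) Let $\alpha,\beta,\gamma$ be congruences on a member of $\mathscr{V}$, with $\alpha\wedge\beta=0$. Suppose that $(a,b),(c,d)\in\alpha$ and $(a,c),(b,d)\in\beta$. If $(a,b)\in\gamma$, then $(c,d)\in\gamma$.
\end{lem}
\begin{proof}
The pair $(c,d)$ lies in $\alpha\wedge(\beta\vee(\alpha\wedge\gamma))$, which equals $\alpha\wedge\gamma$ by modularity.
\end{proof}

Let $g\colon{\bf Y}\to{\bf D}$ be a surjective homomorphism between finite members of $\mathscr{V}$. A congruence $\nu$ on ${\bf Y}$ is \emph{small for $g$} if $\nu\leq\ker g$ and $\nu$ has index at most $m|D|$. We then write $g_\nu\colon{\bf Y}/\nu\to{\bf D}$ for the induced map. Note that $\ker g$ is small for $g$.

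\begin{lem}\label{lem:pullback}
\up(The pullback lemma.\up) Let $E$ be a finite nonempty set. Let $g\colon{\bf Y}\to{\bf D}$ and $f_e\colon{\bf X}\to{\bf D}$ \up($e\in E$\up) be surjective homomorphisms between finite members of $\mathscr{V}$, and let ${\bf L}$ be the algebra on
\[
L=\{(x,y)\in X\times Y^E : g(y_e)=f_e(x)\text{ for all }e\in E\}.
\]
For each homomorphism $\varphi\colon{\bf L}\to{\bf A}$ there are congruences $\nu_e$ \up($e\in E$\up), small for $g$, such that $\varphi$ factors through the natural surjection from ${\bf L}$ onto the algebra $\overline{\bf L}$ on
\[
\overline{L}=\Big\{(x,u)\in X\times\prod_{e\in E}Y/\nu_e : g_{\nu_e}(u_e)=f_e(x)\text{ for all }e\in E\Big\}.
\]
\end{lem}
\begin{proof}
Put $\gamma=\ker\varphi$ and fix $e\in E$. The projection $p\colon{\bf L}\to{\bf Y}$ given by $(x,y)\mapsto y_e$ is surjective. Let $\beta$ be its kernel, and let $\alpha$ be the kernel of the projection onto all other coordinates, including the coordinate in $X$. Thus $\alpha\wedge\beta=0$. Let $\nu_e$ be the congruence on ${\bf Y}$ whose inverse image under $p$ is $\beta\vee(\alpha\wedge\gamma)$.

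Both $\alpha$ and $\beta$ are contained in $\ker(g\circ p)$, so $\nu_e\leq\ker g$. For each $d\in D$ there is an $\alpha$-class that $p$ maps onto $g^{-1}(d)$. This class splits into at most $m$ classes of $\alpha\wedge\gamma$, so $g^{-1}(d)$ splits into at most $m$ classes of $\nu_e$. Hence $\nu_e$ is small for $g$.

If two elements of $L$ differ only in coordinate $e$, and their entries there are $\nu_e$-related, then the two elements are related by
\[
\alpha\wedge(\beta\vee(\alpha\wedge\gamma))=\alpha\wedge\gamma.
\]
So they have the same image under $\varphi$. Now any two elements of $L$ with the same image in $\overline{L}$ are joined by a sequence of such changes, one coordinate at a time, and each intermediate tuple lies in $L$ because $\nu_e\leq\ker g$ for every $e$.
\end{proof}

We write $\overline{\varphi}\colon\overline{\bf L}\to{\bf A}$ for the homomorphism induced by $\varphi$. Suppose we are given homomorphisms $\sigma_e\colon{\bf X}\to{\bf Y}/\nu_e$ with $g_{\nu_e}\circ\sigma_e=f_e$, and put $\sigma(x)=(\sigma_e(x))_{e\in E}$. Then $x\mapsto\overline{\varphi}(x,\sigma(x))$ is a homomorphism from ${\bf X}$ into ${\bf A}$, and so
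\begin{equation*}
\overline{\varphi}(x,\sigma(x))=\overline{\varphi}(x',\sigma(x'))\quad\text{whenever }(x,x')\in\rho({\bf X}).\tag{$\dagger$}\label{eq:dagger}
\end{equation*}
The next definition will supply such maps $\sigma_e$.

\begin{defn}
Let $g\colon{\bf Y}\to{\bf D}$ be a surjective homomorphism between finite members of $\mathscr{V}$. The \emph{profile} of $g$ is the set of isomorphism types of the triples
\[
\big({\bf Y}/\nu,\ g_\nu,\ (\rho({\bf Y})\vee\nu)/\nu\big),
\]
where $\nu$ is small for $g$. An isomorphism of triples is an isomorphism of the algebras that commutes with the maps to ${\bf D}$ and carries one distinguished congruence onto the other.
\end{defn}

\begin{lem}\label{lem:profile}
For a fixed ${\bf D}$ there are only finitely many profiles. If $f\colon{\bf X}\to{\bf D}$ and $g\colon{\bf Y}\to{\bf D}$ have the same profile and $\nu$ is small for $g$, then there is a homomorphism $\sigma\colon{\bf X}\to{\bf Y}/\nu$ that satisfies $g_\nu\circ\sigma=f$ and maps $\rho({\bf X})$ into $(\rho({\bf Y})\vee\nu)/\nu$.
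\end{lem}
\begin{proof}
The algebras in the triples have at most $m|D|$ elements, which gives the first statement. For the second, choose $\mu$ small for $f$ whose triple is isomorphic to that of $\nu$, and compose the quotient map ${\bf X}\to{\bf X}/\mu$ with this isomorphism.
\end{proof}

\section{Finitely many covers}
Our main result is the following theorem.

\begin{thm}\label{thm:covers}
Let ${\bf A}$ be a finite algebra such that $\mathbb{V}({\bf A})$ is congruence modular. Then $\mathbb{Q}({\bf A})$ has only finitely many covers in $\mathbb{V}({\bf A})$.
\end{thm}

The proof occupies the rest of the section. The subdirectly irreducible members of $\mathscr{V}$ may be arbitrarily large, as happens when ${\bf A}$ is a nonabelian $p$-group. Our first step shows that covering algebras are nevertheless built from small pieces.

\begin{lem}\label{lem:residual}
Every covering algebra is a subdirect product of algebras with at most $m^2$ elements.
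\end{lem}
\begin{proof}
Let ${\bf H}$ be a covering algebra. It is a quotient of a finite free algebra of $\mathscr{V}$, so we may choose ${\bf P}\in\mathscr{Q}$ of least size admitting a surjective homomorphism $\pi\colon{\bf P}\to{\bf H}$. As ${\bf H}\notin\mathscr{Q}$, the map $\pi$ is not injective. Choose a homomorphism $\varphi\colon{\bf P}\to{\bf A}$ that separates some pair in $\ker\pi$, and let ${\bf T}\leq{\bf H}\times{\bf A}$ be the image of $(\pi,\varphi)$.

We claim that ${\bf T}\in\mathscr{Q}$. If not, Lemma \ref{lem:covering}(4) shows that $T$ contains the graph of a homomorphism $s\colon{\bf H}\to{\bf A}$. The inverse image of this graph is a subalgebra of ${\bf P}$ that $\pi$ maps onto ${\bf H}$, so it is all of ${\bf P}$. Then $\varphi=s\circ\pi$, contrary to the choice of $\varphi$.

Let $\eta_1$ and $\eta_2$ be the kernels of the projections of ${\bf T}$ to ${\bf H}$ and ${\bf A}$. Since ${\bf T}\in\mathscr{Q}$, the finitely many congruences $\eta_2\wedge\ker\psi$, for $\psi\in\Hom({\bf T},{\bf A})$, have meet $0$. Each has index at most $m^2$. As $\eta_1\wedge\eta_2=0$, modularity implies that $\gamma\mapsto\eta_1\vee\gamma$ is a lattice isomorphism from the interval $[0,\eta_2]$ onto $[\eta_1,\eta_1\vee\eta_2]$. Hence the congruences $\eta_1\vee(\eta_2\wedge\ker\psi)$ have meet $\eta_1$. They too have index at most $m^2$, and ${\bf T}/\eta_1\cong{\bf H}$.
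\end{proof}

Define the \emph{width} $w({\bf H})$ of a covering algebra ${\bf H}$ to be the least index of a congruence $\delta$ on ${\bf H}$ with $\delta\wedge\rho({\bf H})=0$. The next lemma deals with covering algebras of bounded width, and the one after it gives a way of bounding the width.

\begin{lem}\label{lem:width}
For each $N$, only finitely many covering algebras have width at most $N$.
\end{lem}
\begin{proof}
Suppose that there are infinitely many. For each such ${\bf H}$, choose a surjection $f$ onto an algebra ${\bf D}$ with $|D|\leq N$ and $\rho({\bf H})\wedge\ker f=0$, taking ${\bf D}$ from a fixed finite list of isomorphism representatives. Choose also a pair $(a,b)\in\rho({\bf H})$ with $a\neq b$. There are only finitely many possibilities for ${\bf D}$, the profile of $f$ and the pair $(f(a),f(b))$.

So there are covering algebras ${\bf X}$ and ${\bf Y}$, of distinct covers $\mathscr{R}$ and $\mathscr{R}'$, with surjections $f\colon{\bf X}\to{\bf D}$ and $g\colon{\bf Y}\to{\bf D}$ of the same profile such that
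\[
\rho({\bf X})\wedge\ker f=0,\qquad \rho({\bf Y})\wedge\ker g=0,
\]
and with pairs of distinct elements $(a,b)\in\rho({\bf X})$ and $(a',b')\in\rho({\bf Y})$ such that $f(a)=g(a')$ and $f(b)=g(b')$. Let ${\bf L}$ be the algebra on $\{(x,y):f(x)=g(y)\}$.

An element $y\in Y$ is determined by $g(y)$ and its $\rho({\bf Y})$-class. Thus ${\bf L}$ embeds in ${\bf X}\times({\bf Y}/\rho({\bf Y}))$, and so ${\bf L}\in\mathscr{R}$. By symmetry ${\bf L}\in\mathscr{R}'$. Distinct covers intersect in $\mathscr{Q}$, so ${\bf L}\in\mathscr{Q}$. We obtain a contradiction by showing that every homomorphism $\varphi\colon{\bf L}\to{\bf A}$ identifies $(a,a')$ with $(b,b')$.

Apply Lemma \ref{lem:pullback} with $|E|=1$ to obtain $\nu$, $\overline{\bf L}$ and $\overline{\varphi}$, and let $\sigma\colon{\bf X}\to{\bf Y}/\nu$ be as in Lemma \ref{lem:profile}. Put $\lambda=(\rho({\bf Y})\vee\nu)/\nu$. Since $\nu\leq\ker g$, modularity gives
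\[
(\rho({\bf Y})\vee\nu)\wedge\ker g=(\rho({\bf Y})\wedge\ker g)\vee\nu=\nu,
\]
so that $\lambda\wedge\ker g_\nu=0$. On $\overline{\bf L}$, let $\alpha$ be the restriction of $\rho({\bf X})\times\lambda$, and let $\beta$ be the kernel of the natural map to ${\bf D}$. Then $\alpha\wedge\beta=0$. In the array
\[
\begin{matrix}
(a,\sigma(a))&\quad&(b,\sigma(b))\\
(a,a'/\nu)&&(b,b'/\nu)
\end{matrix}
\]
each row is a pair in $\alpha$ and each column is a pair in $\beta$. By \eqref{eq:dagger}, the top row lies in $\ker\overline{\varphi}$. By Lemma \ref{lem:shift}, so does the bottom row. Hence $\varphi(a,a')=\varphi(b,b')$.
\end{proof}

\begin{lem}\label{lem:clique}
Let ${\bf X}$ and ${\bf Y}$ be covering algebras, let ${\bf B},{\bf C}\in\mathscr{V}$ be finite, and let ${\bf D}\leq{\bf B}\times{\bf C}\times{\bf C}$. Put $n=1+|\Hom({\bf Y},{\bf C})|$. Assume that
\begin{itemize}
\item $g=(g_0,g_1,g_2)\colon{\bf Y}\to{\bf D}$ is a surjective homomorphism, $g_0$ is noncollapsing, and $g_1\neq g_2$\up;
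\item $\theta\colon{\bf X}\to{\bf B}$ and $h_1,\dots,h_n\colon{\bf X}\to{\bf C}$ are homomorphisms, and $\theta$ is noncollapsing\up;
\item for all $1\leq i<j\leq n$, the homomorphism $f_{ij}=(\theta,h_i,h_j)$ maps ${\bf X}$ onto ${\bf D}$ and has the same profile as $g$.
\end{itemize}
Then $w({\bf X})\leq|Y|^{n^2|\Con{\bf Y}|}$.
\end{lem}
\begin{proof}
Let $E$ be the set of pairs $ij$ with $1\leq i<j\leq n$; note that $n\geq2$. Let ${\bf L}\leq{\bf X}\times{\bf Y}^E$ be the algebra of Lemma \ref{lem:pullback}, and let ${\bf K}\leq{\bf Y}^E$ be its image under the second projection. For $(x,y)\in L$ we have
\[
g(y_{ij})=(\theta(x),h_i(x),h_j(x))\quad\text{for all }ij\in E.
\]
So $y$ determines $\theta(x)$ and every $h_i(x)$. This gives homomorphisms $\kappa_0\colon{\bf K}\to{\bf B}$ and $\kappa_1,\dots,\kappa_n\colon{\bf K}\to{\bf C}$, with $\kappa_0(y)=\theta(x)$ and $\kappa_i(y)=h_i(x)$ whenever $(x,y)\in L$.

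\emph{Step 1: ${\bf K}\in\mathscr{Q}$.} Suppose not. As ${\bf K}\leq{\bf Y}^E$, Lemma \ref{lem:covering}(3) gives an embedding $\iota\colon{\bf Y}\to{\bf K}$. Its coordinates $\varepsilon_{ij}$ are endomorphisms of ${\bf Y}$, and
\[
g_0\circ\varepsilon_{ij}=\kappa_0\circ\iota,\qquad g_1\circ\varepsilon_{ij}=\kappa_i\circ\iota,\qquad g_2\circ\varepsilon_{ij}=\kappa_j\circ\iota.
\]
Since $\iota$ is injective, some $\varepsilon_{ij}$ is noncollapsing, and hence is an automorphism. As $g_0$ is noncollapsing, the first equation shows that $\kappa_0\circ\iota$ is noncollapsing. The same equation then shows that \emph{every} $\varepsilon_{ij}$ is noncollapsing, so they are all automorphisms. By the choice of $n$ there are $i<j$ in $\{1,\dots,n\}$ with $\kappa_i\circ\iota=\kappa_j\circ\iota$. Then $g_1\circ\varepsilon_{ij}=g_2\circ\varepsilon_{ij}$, giving the contradiction $g_1=g_2$.

\emph{Step 2: ${\bf L}\in\mathscr{Q}$.} We have ${\bf L}\leq{\bf X}\times{\bf K}$ and ${\bf K}\in\mathscr{Q}$. If ${\bf L}\notin\mathscr{Q}$, then by Lemma \ref{lem:covering}(4), $L$ contains the graph of a homomorphism $s\colon{\bf X}\to{\bf K}$. But then $\theta=\kappa_0\circ s$ factors through a member of $\mathscr{Q}$, although $\theta$ is noncollapsing.

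\emph{Step 3: the bound.} For each $e\in E$ and each congruence $\nu$ that is small for $g$, use Lemma \ref{lem:profile} to fix a homomorphism $\sigma_{e,\nu}\colon{\bf X}\to{\bf Y}/\nu$ with $g_\nu\circ\sigma_{e,\nu}=f_e$. Let $\delta$ be the intersection of the kernels of all these maps. The index of $\delta$ is at most $|Y|^{n^2|\Con{\bf Y}|}$, and $\delta\leq\ker f_e$ for every $e$. It remains to show that $\delta\wedge\rho({\bf X})=0$.

Let $(x,x')\in\delta\wedge\rho({\bf X})$ and choose $y$ with $(x,y)\in L$. Then $(x',y)\in L$ as well. Let $\varphi\colon{\bf L}\to{\bf A}$ be any homomorphism, take congruences $\nu_e$ as in Lemma \ref{lem:pullback}, and put $\sigma_e=\sigma_{e,\nu_e}$. Since $(x,x')\in\delta$, we may choose $z\in Y^E$ with
\[
z_e/\nu_e=\sigma_e(x)=\sigma_e(x')\quad\text{for all }e\in E.
\]
Both $(x,z)$ and $(x',z)$ lie in $L$, and \eqref{eq:dagger} gives $\varphi(x,z)=\varphi(x',z)$. Now apply Lemma \ref{lem:shift}, taking $\alpha$ and $\beta$ to be the kernels of the projections of ${\bf L}$ to ${\bf K}$ and to ${\bf X}$ respectively. It gives $\varphi(x,y)=\varphi(x',y)$. As $\varphi$ was arbitrary and ${\bf L}\in\mathscr{Q}$, we conclude that $x=x'$.
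\end{proof}

It remains to use Ramsey's theorem to meet the hypotheses of Lemma \ref{lem:clique}.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Suppose that there are infinitely many covers, and let ${\bf H}_1,{\bf H}_2,\dots$ be distinct covering algebras. They are pairwise nonisomorphic, so $|H_k|\to\infty$. Fix a finite list $\mathscr{F}$ of isomorphism representatives for the members of $\mathscr{V}$ with at most $m^2$ elements.

By Lemma \ref{lem:residual}, the congruences of index at most $m^2$ on ${\bf H}_k$ have meet $0$. This has two consequences. First, ${\bf H}_k$ has a noncollapsing homomorphism into a member of $\mathscr{F}$. Second, the number of these congruences tends to infinity with $k$, since if there are $t$ of them then $|H_k|\leq m^{2t}$. After passing to a subsequence, we therefore have fixed algebras ${\bf B},{\bf C}\in\mathscr{F}$, noncollapsing homomorphisms $\theta^k\colon{\bf H}_k\to{\bf B}$, and pairwise distinct homomorphisms
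\[
h^k_1,\dots,h^k_{t_k}\colon{\bf H}_k\to{\bf C},\qquad\text{where }t_k\to\infty.
\]

For $1\leq i<j\leq t_k$, colour the pair $\{i,j\}$ by the image of $(\theta^k,h^k_i,h^k_j)$ in ${\bf B}\times{\bf C}\times{\bf C}$, together with the profile of this map as a surjection onto its image. By Lemma \ref{lem:profile}, the colours come from a finite set that does not depend on $k$. For each $k$ choose a largest monochromatic subset of $\{1,\dots,t_k\}$. By Ramsey's theorem \cite{ram}, the sizes of these subsets tend to infinity. Passing to a subsequence again, we may assume that they all have at least two elements and that they all have the same colour, with image ${\bf D}$ say.

Put ${\bf Y}={\bf H}_1$ and $g=(\theta^1,h^1_i,h^1_j)$, where $i<j$ lie in the subset chosen for $k=1$. Let $n=1+|\Hom({\bf Y},{\bf C})|$. For all sufficiently large $k$, the subset chosen for $k$ has at least $n$ elements, so Lemma \ref{lem:clique} applies with ${\bf X}={\bf H}_k$. Thus infinitely many covering algebras have width at most $|Y|^{n^2|\Con{\bf Y}|}$. This contradicts Lemma \ref{lem:width}.
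\end{proof}

\begin{remark}
The restriction to covers in $\mathbb{V}({\bf A})$ cannot simply be dropped. If ${\bf G}$ is a finite group, then $\mathbb{Q}({\bf G}\times\mathbb{Z}_p)$ covers $\mathbb{Q}({\bf G})$ for every prime $p$ not dividing $|G|$. Indeed, a finite member of the first quasivariety either lies in the second or contains a copy of $\mathbb{Z}_p$.
\end{remark}

\section{Independent bases for groups, rings, lattices and semirings}
We now return to bases.

\begin{thm}\label{thm:basis}
Let ${\bf A}$ be a finite algebra such that $\mathbb{V}({\bf A})$ is congruence modular. Let $\mathscr{K}$ be a variety containing ${\bf A}$, within which $\mathbb{V}({\bf A})$ is defined by finitely many identities. Then every independent basis of quasi-identities for ${\bf A}$ relative to $\mathscr{K}$ is finite.

In particular, this holds for every variety $\mathscr{K}$ containing ${\bf A}$ when ${\bf A}$ is a finite group, associative ring, Lie ring or lattice, or any finite algebra generating a congruence distributive variety.
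\end{thm}
\begin{proof}
Suppose that $\Sigma$ is an infinite independent basis. By compactness, there is a finite subset $\Sigma_0\subseteq\Sigma$ whose models in $\mathscr{K}$ all lie in $\mathscr{V}$. For $\tau\in\Sigma\setminus\Sigma_0$, let $\mathscr{S}_\tau$ be the class of members of $\mathscr{V}$ that satisfy $\Sigma_0\cup\{\tau\}$. These quasivarieties have intersection $\mathscr{Q}$, and they satisfy condition (1) of Lemma \ref{lem:criterion}. By independence, some member of $\mathscr{K}$ satisfies $\Sigma\setminus\{\tau\}$ and fails $\tau$. It satisfies $\Sigma_0$, so it lies in $\mathscr{V}$, which verifies condition (2). Hence $\mathscr{Q}$ has infinitely many covers in $\mathscr{V}$, contrary to Theorem \ref{thm:covers}.

The algebras in the last statement all generate congruence modular varieties, and each has a finite basis of identities. This is due to Oates and Powell \cite{oatpow} for groups, Kruse \cite{kru} and L'vov \cite{lvo} for associative rings, Bahturin and Ol'shanski\u{\i} \cite{bahols} for Lie rings, McKenzie \cite{mck} for lattices, and Baker \cite{bak} in the congruence distributive case.
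\end{proof}

For groups we obtain the solution of Gorbunov's problem, together with a classification.

\begin{thm}\label{thm:group}
Every independent basis of quasi-identities of a finite group ${\bf G}$ is finite. Such a basis exists if and only if all Sylow subgroups of ${\bf G}$ are abelian.
\end{thm}
\begin{proof}
The first statement is a case of Theorem \ref{thm:basis}. It follows that ${\bf G}$ has an independent basis if and only if it has a finite basis. By Ol'shanski\u{\i}'s theorem \cite{ols}, this happens exactly when all Sylow subgroups of ${\bf G}$ are abelian.
\end{proof}

We finish with an application to identities. Let ${\bf G}$ be a finite group, and choose $d\geq2$ divisible by its exponent. We may work in the signature $\{\cdot\}$, since the laws $x^dy\approx y\approx yx^d$ define groups in which inversion is given by the term $x^{d-1}$. The \emph{flat extension} $\flat({\bf H})$ of a group ${\bf H}$ is obtained by adjoining a multiplicative zero $0$ and an operation $\wedge$, where $x\wedge x=x$, and $x\wedge y=0$ for $x\neq y$. It is an additively idempotent semiring with $\wedge$ as its addition.

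We need the following result of Jackson \cite[Theorems 5.3 and 5.12]{jacflat}, in the form used in \cite[Section 4]{jaclow}. It applies because the term $x^dy$ acts as the second projection.

\begin{lem}\label{lem:flat}
Let $\mathscr{P}$ be a quasivariety of groups of exponent dividing $d$, and let $\mathscr{P}^\flat$ be the variety generated by $\{\flat({\bf H}):{\bf H}\in\mathscr{P}\}$. Up to isomorphism, the subdirectly irreducible members of $\mathscr{P}^\flat$ are exactly the algebras $\flat({\bf H})$ with ${\bf H}\in\mathscr{P}$. The variety $\mathscr{P}^\flat$ has a finite basis of identities if and only if $\mathscr{P}$ has a finite basis of quasi-identities.
\end{lem}

\begin{thm}\label{thm:flat}
Let ${\bf G}$ be a finite group. The semiring $\flat({\bf G})$ has an independent basis of identities if and only if all Sylow subgroups of ${\bf G}$ are abelian.
\end{thm}
\begin{proof}
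Put $\mathscr{Q}=\mathbb{Q}({\bf G})$ and $\mathscr{V}=\mathbb{V}({\bf G})$. For a set $\Gamma$ of semiring identities, let $\mathscr{S}(\Gamma)$ be the class of groups ${\bf H}\in\mathscr{V}$ such that $\flat({\bf H})$ satisfies $\Gamma$. This class is closed under subgroups. It is also closed under products, because $\flat(\prod_i{\bf H}_i)$ is the quotient of $\prod_i\flat({\bf H}_i)$ obtained by identifying all tuples that have a zero entry. Taking $\Gamma$ to be the set of identities of $\flat({\bf G})$, we see that $\mathbb{V}(\flat({\bf G}))=\mathscr{Q}^\flat$. By Lemma \ref{lem:flat} and Ol'shanski\u{\i}'s theorem, $\flat({\bf G})$ is finitely based if and only if the Sylow subgroups of ${\bf G}$ are abelian. So it suffices to exclude an infinite independent basis $\Sigma$.

By the Oates--Powell theorem and Lemma \ref{lem:flat}, the variety $\mathscr{V}^\flat$ is finitely based. Hence there is a finite subset $\Sigma_0\subseteq\Sigma$ whose models all lie in $\mathscr{V}^\flat$. For $\tau\in\Sigma\setminus\Sigma_0$, put $\mathscr{S}_\tau=\mathscr{S}(\Sigma_0\cup\{\tau\})$. If $\Sigma_0\cup\{\tau\}$ involves $n$ variables, then a group in $\mathscr{V}$ lies in $\mathscr{S}_\tau$ whenever all of its $n$-generated subgroups do. An $n$-generated subgroup of an ultraproduct of members of $\mathscr{V}$ is finite, and so embeds in one of the factors. Thus $\mathscr{S}_\tau$ is closed under ultraproducts. It is therefore a quasivariety, and it satisfies condition (1) of Lemma \ref{lem:criterion}.

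The intersection of the classes $\mathscr{S}_\tau$ is $\mathscr{S}(\Sigma)$. This equals $\mathscr{Q}$ by Lemma \ref{lem:flat}, since $\flat({\bf H})$ is subdirectly irreducible and determines ${\bf H}$. Finally, by independence, some subdirectly irreducible algebra satisfies $\Sigma\setminus\{\tau\}$ and fails $\tau$. It lies in $\mathscr{V}^\flat$, so it is isomorphic to $\flat({\bf H})$ for some ${\bf H}\in\mathscr{V}$. This verifies condition (2). Lemma \ref{lem:criterion} now gives infinitely many covers of $\mathscr{Q}$ in $\mathscr{V}$, contrary to Theorem \ref{thm:covers}.
\end{proof}

In particular, the dihedral and quaternion groups of order $8$ have no independent basis of quasi-identities, and their flat extensions are $9$-element semirings with no independent basis of identities.

\end{document}
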